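\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title{The null distribution and the optimal window\\ of Vasicek's entropy test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vasicek's sample entropy is a standard statistic for testing normality and other parametric hypotheses. It depends on a window $m$. For laws with unbounded support, the null distribution of the test has been known only when $m$ is of smaller order than $n^{1/3}$, and the optimal choice of $m$ is a long-standing open problem. We find the asymptotic null distribution uniformly over all windows $1\le m<n/2$. It is the convolution of a normal law with two reflected extreme value laws. For the test of normality, the limit changes from Gaussian to non-Gaussian at $m\asymp n^{1/3}(\log n)^{2/3}$, and windows of exactly this order are optimal against smooth local alternatives. With larger windows, including the customary $m\approx\sqrt n$, the test is asymptotically a test on the sample range. The proofs treat the statistic as a function of the uniform quantile process and bound its gradient. We also determine the windows for which the entropy estimator is consistent, and those for which it is $\sqrt n$-consistent.
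\end{abstract}

\noindent{\bf Key words}: extreme value index, goodness of fit, local power, quantile process, sample entropy, spacings, test of normality.

\section{Introduction}

The sample entropy of Vasicek \cite{V76} estimates the differential entropy of a density by averaging the logarithms of the spacings $X_{(i+m)}-X_{(i-m)}$. Comparing it with the entropy of the fitted normal law gives a test of normality. The same construction gives tests of uniformity (Dudewicz and van der Meulen \cite{DM81}), of exponentiality (Ebrahimi \textit{et al.} \cite{EHS92}) and of general parametric families (Song \cite{S02}). Lequesne and Regnault \cite{LR18} review these tests and their implementation.

For uniform observations the asymptotic theory is classical. Cressie \cite{C76} proved asymptotic normality for spacings of fixed order, and growing orders were studied in \cite{DM81} and by Hall \cite{H86}. For estimation of the entropy, sufficient conditions for asymptotic normality were given by van Es \cite{vE92} and Song \cite{S00}. For testing a law with unbounded support, the reference result is that of Song \cite{S02}: the statistic is asymptotically normal for growing windows such that $m(\log n)^{2/3}/n^{1/3}\to0$.

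This range excludes the common rule $m=\lfloor\sqrt n+1/2\rfloor$ of Grzegorzewski and Wieczorkowski \cite{GW99}. To our knowledge no limit law is available beyond it, and critical values for larger windows are obtained by simulation \cite{LR18}. Within the range, the standard deviation of the statistic decreases with $m$, so the existing theory cannot say where to stop. The optimal choice of the window has remained an open problem, see e.g. Bouzebda \textit{et al.} \cite{BEKL11}.

In this paper we obtain the null distribution for every window and solve the window problem asymptotically. Vasicek's convention at the ends of the sample makes the minimum and the maximum appear $m+1$ times each, whereas any other observation appears at most twice. The two extremes therefore contribute a term of their own, whose size is governed by the extreme value indices of the null density. The main step is to show that all the other order statistics together contribute only $O_P(\sqrt m)$ beyond what they contribute in the uniform case.

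For the test of normality the two sources of noise balance at $m\asymp n^{1/3}(\log n)^{2/3}$. These windows detect smooth alternatives at distance $n^{-1/3}(\log n)^{-1/6}$, and no others do. With larger windows the test is asymptotically equivalent to the one-sided studentized range test of David, Hartley and Pearson \cite{DHP54}, and it is asymptotically biased. For estimation the answer is different. At the normal law, $\sqrt n$-consistency forces $m\sim\sqrt{n/(8\log\log n)}$. Moreover, the usual conditions $m\to\infty$ and $m/n\to0$ turn out not to be sufficient for consistency.

Section 2 states the assumptions and the main results, among them Theorem~\ref{th:null} on the null distribution. Section 3 uses them to compare windows, with emphasis on the normal family. Section 4 contains the main proofs. The normalizing constants are computed in Appendix~\ref{app:A}, and Appendix~\ref{app:B} gives the bounds on divided differences used in the proofs.

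\section{Asymptotic behaviour of the entropy statistic}

\subsection{Framework and notations}

Let $X_1,\dots,X_n$ be i.i.d. with density $f$, distribution function $F$ and quantile function $Q$. Denote the order statistics by $X_{(1)}\le\dots\le X_{(n)}$. A \emph{window} is an integer $m$ with $1\le m<n/2$. With $i^-=\max(i-m,1)$ and $i^+=\min(i+m,n)$, Vasicek's estimator of $H(f)=-\int f\log f$ is
\[
V_{m,n}=\frac1n\sum_{i=1}^n\log\Big\{\frac n{2m}\big(X_{(i^+)}-X_{(i^-)}\big)\Big\}.
\]
Given a family $(f_\theta)$ and an estimator $\widehat\theta_n$, the entropy test rejects the family for large values of
\[
T_{m,n}=-\sum_{i=1}^n\log f_{\widehat\theta_n}(X_i)-nV_{m,n}.
\]
For the normal family fitted by maximum likelihood, $T_{m,n}=n\{\log(\sqrt{2\pi e}\,S_n)-V_{m,n}\}$, where $S_n^2$ is the empirical variance. This is Vasicek's test. We write $T^0_{m,n}$ for the statistic in which $f_{\widehat\theta_n}$ is replaced by the true density.

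Set $\ell=\log Q'=-\log f\circ Q$ and $\omega(u)=\min(u,1-u)$. We use three conditions.
\begin{itemize}
\item Smoothness condition: $f$ is positive on an open interval and zero outside it, $\ell$ is twice continuously differentiable, and
\begin{equation}\label{eq:smooth}
\omega(u)|\ell'(u)|+\omega(u)^2|\ell''(u)|\le C_0,\qquad 0<u<1.
\end{equation}
\item Tail condition: the functions $a_-(u)=uQ'(u)$ and $a_+(u)=uQ'(1-u)$ satisfy
\begin{equation}\label{eq:tail}
\lim_{u\downarrow0}\frac{a_\pm(tu)}{a_\pm(u)}=t^{-\gamma_\pm},\qquad t>0.
\end{equation}
The real numbers $\gamma_-$ and $\gamma_+$ are the extreme value indices of the two tails. We put $\gamma=\max(\gamma_-,\gamma_+)$.
\item Estimation condition: under $f$,
\begin{equation}\label{eq:wilks}
\sum_{i=1}^n\log\big(f_{\widehat\theta_n}/f\big)(X_i)=O_P(1).
\end{equation}
\end{itemize}
The bound on $\ell'$ is the condition of Cs\"org\H{o} and R\'ev\'esz \cite{CR78}, under which Song \cite{S02} works. The bound on $\ell''$ adds that $F^2(1-F)^2|f''|/f^3$ is bounded. Conditions \eqref{eq:smooth} and \eqref{eq:tail} hold, with $\gamma\ge0$, for the normal, exponential, gamma, Weibull, lognormal, logistic, Gumbel, Pareto and Student laws. Condition \eqref{eq:wilks} holds for maximum likelihood estimators in regular models, by Wilks' theorem.

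Let $N=n+1$ and $u_j=j/N$, and let $\psi$ be the digamma function. Define
\begin{equation}\label{eq:musigma}
\mu_m=\log(2m)-\psi(2m),\qquad \sigma_m^2=(8m^2-4m+1)\psi'(2m)-4m+1.
\end{equation}
Then $\mu_m=1/(4m)+O(m^{-2})$, $\sigma_m^2\ge1/(6m)$, and $\sigma_m^2\sim1/(6m)$ as $m\to\infty$ (see Appendix~\ref{app:A}). The value of $T^0_{m,n}$ at the deterministic sample $Q(u_1),\dots,Q(u_n)$ is
\[
t_{m,n}(f)=\sum_{i=1}^n\ell(u_i)-\sum_{i=1}^n\log\Big\{\frac n{2m}\big(Q(u_{i^+})-Q(u_{i^-})\big)\Big\}.
\]
The weights of the two extremes are
\[
b^\pm_{m,n}=\sum_{j=m+1}^{2m}\frac1{D_j^\pm},\qquad
D_j^-=\frac{Q(u_j)-Q(u_1)}{a_-(u_1)},\qquad
D_j^+=\frac{Q(1-u_1)-Q(1-u_j)}{a_+(u_1)}.
\]
The centring and the scale of the statistic will be
\[
c_{m,n}=n\mu_m+t_{m,n}(f),\qquad s_{m,n}=\sigma_m\sqrt n+b^-_{m,n}+b^+_{m,n}.
\]
None of these constants depends on location or scale parameters.

Finally, let $g_\beta(x)=(x^{-\beta}-1)/\beta$, with $g_0(x)=-\log x$. If $E$ is standard exponential, then $g_\beta(E)$ has the generalized extreme value distribution $G_\beta(y)=\exp\{-(1+\beta y)^{-1/\beta}\}$. In particular $G_0$ is the Gumbel law.

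\subsection{Main results}

We begin with the size of the weights.

\begin{proposition}\label{prop:b}
Assume \eqref{eq:smooth} and \eqref{eq:tail}. Then $b^\pm_{m,n}\le Cm$ for all windows. Along any sequence of windows with $m\to\infty$,
\[
b^\pm_{m,n}\sim\gamma_\pm m\quad\text{if }\gamma_\pm>0,\qquad
b^\pm_{m,n}=m^{1+\gamma_\pm+o(1)}\quad\text{if }\gamma_\pm\le0.
\]
\end{proposition}

Let $Z,\xi^-,\xi^+$ be independent, with $Z$ standard normal and $\xi^\pm$ distributed as $G_{\min(\gamma_\pm,0)}$. Put
\[
Y_{m,n}=\sigma_m\sqrt n\,Z-b^-_{m,n}\xi^--b^+_{m,n}\xi^+ .
\]
The sample counterparts of $\xi^\pm$ are
\[
\xi_n^-=g_{\min(\gamma_-,0)}\big(NF(X_{(1)})\big),\qquad
\xi_n^+=g_{\min(\gamma_+,0)}\big(N\{1-F(X_{(n)})\}\big).
\]
The central result gives the null distribution with no restriction on the window.

\begin{theorem}\label{th:null}
Assume \eqref{eq:smooth}--\eqref{eq:wilks} with $\gamma>-1/2$. Then
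\[
\lim_{n\to\infty}\ \max_{1\le m<n/2}\ \sup_{x\in\bbR}\big|\bbP(T_{m,n}-c_{m,n}\le x)-\bbP(Y_{m,n}\le x)\big|=0.
\]
Along any sequence of windows with $\sigma_m\sqrt n=o(s_{m,n})$,
\begin{equation}\label{eq:extremes}
T_{m,n}-c_{m,n}=-b^-_{m,n}\xi_n^--b^+_{m,n}\xi_n^++o_P(s_{m,n}).
\end{equation}
\end{theorem}

\begin{remark}
By Proposition~\ref{prop:b}, the extremes take over from the Gaussian term at $m=n^{1/3+o(1)}$ if $\gamma\ge0$, and at $m=n^{1/(3+2\gamma)+o(1)}$ if $-1/2<\gamma<0$.
\end{remark}

\begin{remark}
The assumption $\gamma>-1/2$ holds whenever the support is unbounded. It serves only to make a remainder $O_P(\sqrt m)$ negligible, so it can be dropped for windows $m=o(\sqrt n)$. We do not treat larger windows when both indices are at most $-1/2$, as happens for the uniform law.
\end{remark}

We turn to local alternatives of the form
\begin{equation}\label{eq:alt}
f_n=f\cdot(1+\delta_n\,h\circ F),\qquad \int_0^1h=0,\qquad \sup_{(0,1)}\big(|h|+\omega|h'|+\omega^2|h''|\big)<\infty,
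\end{equation}
with $h$ twice continuously differentiable. Here the null family is a regular exponential family containing $f$, with sufficient statistic $\zeta$, and $\widehat\theta_n$ is the maximum likelihood estimator. This covers the normal and exponential families, as well as a simple hypothesis. Let $h^\perp$ be the component of $h$ orthogonal in $L^2(0,1)$ to the constants and to the coordinates of $\zeta\circ Q$.

Fix $\alpha\in(0,1)$. Let $\pi_{m,n}$ be the probability under $f_n$ that $T_{m,n}$ exceeds its exact $(1-\alpha)$-quantile under $f$. Let $y_{m,n}$ be the $(1-\alpha)$-quantile of $Y_{m,n}$.

\begin{theorem}\label{th:power}
In this setting, assume \eqref{eq:smooth} and \eqref{eq:tail} with $\gamma\ge0$. Let $h^\perp\ne0$ and $0\le\delta_n=O(n^{-\varepsilon})$ for some $\varepsilon>0$. Then
\[
\lim_{n\to\infty}\ \max_{1\le m<n/2}\Big|\pi_{m,n}-\bbP\Big(Y_{m,n}+\tfrac12n\delta_n^2\|h^\perp\|_2^2>y_{m,n}\Big)\Big|=0.
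\]
Along any sequence of windows, $\pi_{m,n}\to\alpha$ if and only if $n\delta_n^2/s_{m,n}\to0$, and $\pi_{m,n}\to1$ if and only if $n\delta_n^2/s_{m,n}\to\infty$.
\end{theorem}

The last result describes the centring, and with it the bias of the estimator. Put
\[
\lambda_{m,n}=\lambda^-_{m,n}+\lambda^+_{m,n},\qquad
\lambda^\pm_{m,n}=\log\frac{a_\pm(u_1)D^\pm_{m+1}}{a_\pm(u_{m+1})},\qquad
I_n=-\frac1n\sum_{i=1}^n\log f(X_i)-H(f).
\]
Since $\ell$ is square integrable under \eqref{eq:smooth}, $\sqrt n\,I_n\tod\mathcal N(0,\Var\log f(X_1))$.

\begin{theorem}\label{th:est}
Assume \eqref{eq:smooth} and \eqref{eq:tail}, and let $m=o(n)$. Then
\begin{align}
t_{m,n}(f)&=-m\lambda_{m,n}+O(m),\label{eq:t}\\
V_{m,n}-H(f)&=I_n-\mu_m+\frac mn\lambda_{m,n}+O_P\Big(\frac mn+\frac1{\sqrt{mn}}\Big).\label{eq:V}
\end{align}
\end{theorem}

\section{Theoretical comparisons: small vs large windows and testing vs estimation}

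We compare windows through (i) the null distribution, (ii) the local power and (iii) the error of the entropy estimator. Appendix~\ref{app:A} provides the following facts. For the normal law $\gamma_\pm=0$, and the two weights have a common value $b_{m,n}$ satisfying
\begin{equation}\label{eq:bnormal}
b_{m,n}\sim\frac m{2\log m}\Big(1+\sqrt{1-\frac{\log m}{\log n}}\Big),\qquad m\to\infty .
\end{equation}
If $m\to\infty$, $m=o(n)$ and $\gamma\ge0$, then $\lambda_{m,n}\to\infty$ and
\begin{equation}\label{eq:lambda}
\lambda_{m,n}=\{\max(\gamma_-,0)+\max(\gamma_+,0)+o(1)\}\log m .
\end{equation}
For the normal law and the same windows,
\begin{equation}\label{eq:lambdanormal}
\lambda_{m,n}\asymp\log\log m,\qquad\text{and}\qquad \lambda_{m,n}=2\log\log m+O(1)\ \text{ if } m\le n^{2/3}.
\end{equation}

\subsubsection*{(i) Null distributions}

Let $m_n^*=n^{1/3}(\log n)^{2/3}$ and $\kappa=(3+\sqrt6)/2$. With $\xi^\pm$ standard Gumbel, set
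\[
Y_\tau=\frac Z{\sqrt{6\tau}}-\kappa\tau(\xi^-+\xi^+),\qquad \tau>0.
\]

\begin{corollary}\label{cor:null}
For Vasicek's test of normality, the following hold under the null hypothesis.
\begin{enumerate}
\item[(a)] If $m/m_n^*\to0$, then $(T_{m,n}-c_{m,n})/(\sigma_m\sqrt n)\tod Z$.
\item[(b)] If $m/m_n^*\to\tau\in(0,\infty)$, then $(T_{m,n}-c_{m,n})/(n/\log n)^{1/3}\tod Y_\tau$.
\item[(c)] If $m/m_n^*\to\infty$, then, with $\Phi$ the standard normal distribution function,
\[
\frac{T_{m,n}-c_{m,n}}{b_{m,n}}=-\sqrt{2\log n}\,\Big(\frac{X_{(n)}-X_{(1)}}{S_n}-2\Phi^{-1}(u_n)\Big)+o_P(1)\tod-(\xi^-+\xi^+).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By invariance we may take $f$ standard normal. The limits follow from Theorem~\ref{th:null} on comparing \eqref{eq:bnormal} with $\sigma_m\sqrt n$. For the equality in (c), condition \eqref{eq:tail} gives $\xi_n^+=\{X_{(n)}-Q(u_n)\}/a_+(u_1)+o_P(1)$, and similarly for $\xi_n^-$. Now use \eqref{eq:extremes}, $a_\pm(u_1)\sim(2\log n)^{-1/2}$ and $S_n=1+O_P(n^{-1/2})$.
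\end{proof}

\begin{remark}
Song's limit theorem reads $\sqrt{6m/n}\,(T_{m,n}-n\mu_m)\tod Z$. Suppose that $\gamma\ge0$, $m\to\infty$ and $m=o(n)$. By \eqref{eq:t}, the omitted centring is equivalent to $-m\lambda_{m,n}$, which dominates $b^\pm_{m,n}$. Hence this convergence holds if and only if $m^3\lambda_{m,n}^2/n\to0$. Song's upper bound on $m$ is therefore sharp when $\gamma>0$. For the normal law the exact condition is $m=o(n^{1/3}(\log\log n)^{-2/3})$.
\end{remark}

\begin{remark}
In case (c) the test rejects when the range is too short, and it is asymptotically biased. To see this, double the standard normal density on $\{|x|>\Phi^{-1}(u_n)\}$ and renormalize. Under the null hypothesis the likelihood ratio of the sample converges in law to $2^Pe^{-2}$, with $P$ Poisson of mean $2$. This limit has mean one, so the alternative is contiguous and \eqref{eq:extremes} remains valid under it. Now $N\Phi(X_{(1)})$ and $N\{1-\Phi(X_{(n)})\}$ have independent limits with survival function $e^{-x-\min(x,1)}$ in place of $e^{-x}$. The limits of $\xi_n^\pm$ are thus strictly stochastically larger, and the limiting power is strictly below $\alpha$.
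\end{remark}

\subsubsection*{(ii) Local power and optimal window for testing}

By Theorem~\ref{th:power}, the test detects \eqref{eq:alt} from $\delta_n\asymp\sqrt{s_{m,n}/n}$ onwards. The best windows are thus those that minimize the order of $s_{m,n}$. For the normal law, $s_{m,n}\asymp\sqrt{n/m}+m/\log(2m)$ uniformly in $m$. The smallest possible order is $(n/\log n)^{1/3}$, and it is attained if and only if $m\asymp m_n^*$. This gives the following result.

\begin{corollary}\label{cor:opt}
Consider Vasicek's test of normality and the alternatives \eqref{eq:alt}, with $h^\perp\ne0$. Let $\delta_n^*=n^{-1/3}(\log n)^{-1/6}$.
\begin{enumerate}
\item[(a)] If $\delta_n=o(\delta_n^*)$, then $\max_m\pi_{m,n}\to\alpha$.
\item[(b)] If $\delta_n\sim\delta\,\delta_n^*$ with $\delta>0$, and $m/m_n^*$ tends to $0$ or to $\infty$, then $\pi_{m,n}\to\alpha$.
\item[(c)] If $\delta_n\sim\delta\,\delta_n^*$ with $\delta>0$, and $m/m_n^*\to\tau\in(0,\infty)$, then
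\[
\pi_{m,n}\to\bbP\big(Y_\tau+\tfrac12\delta^2\|h^\perp\|_2^2>y_\tau\big)>\alpha,
\]
where $y_\tau$ is the $(1-\alpha)$-quantile of $Y_\tau$.
\end{enumerate}
\end{corollary}

For a prescribed level and power, the best constant $\tau$ minimizes the distance between the two corresponding quantiles of $Y_\tau$. In particular it does not depend on $h$. The variance $1/(6\tau)+\pi^2\kappa^2\tau^2/3$ of $Y_\tau$ is smallest at $\tau=(2\pi\kappa)^{-2/3}\approx0.15$. These are first-order statements about smooth local alternatives, and they do not identify the best window in small samples.

For comparison, the detection rate is $n^{-1/4}$ when $m=1$ and $n^{-1/4}(\log n)^{-1/2}$ when $m\approx\sqrt n$. The customary window thus gains only a logarithmic factor over the smallest one. For the test of exponentiality, $b^+_{m,n}\sim m/\log m$ and $\gamma_-=-1$, so the optimal order is again $m_n^*$. When $\gamma>0$ it is $n^{1/3}$.

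\subsubsection*{(iii) Bias and optimal window for estimation}

In \eqref{eq:V}, the negative bias $-\mu_m$ competes with a bias caused by the tails.

\begin{corollary}\label{cor:est}
Assume \eqref{eq:smooth} and \eqref{eq:tail} with $\gamma\ge0$. Let $m\to\infty$ and $m/n\to0$.
\begin{enumerate}
\item[(a)] $V_{m,n}\to H(f)$ in probability if and only if $m\lambda_{m,n}/n\to0$.
\item[(b)] $\sqrt n\{V_{m,n}-H(f)\}$ is bounded in probability if and only if
\[
B_n=\frac{m\lambda_{m,n}}{\sqrt n}-\frac{\sqrt n}{4m}
\]
is bounded. In that case $4m^2\lambda_{m,n}\sim n$ and $\sqrt n\{V_{m,n}-H(f)\}=\sqrt n\,I_n+B_n+o_P(1)$.
\item[(c)] $\sqrt n\{V_{m,n}+\mu_m-H(f)\}=\sqrt n\,I_n+o_P(1)$ if and only if $m\lambda_{m,n}=o(\sqrt n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (c) follow from \eqref{eq:V} and $\lambda_{m,n}\to\infty$. For (b), write \eqref{eq:V} as
\[
\sqrt n\{V_{m,n}-H(f)-I_n\}=B_n+O_P(m/\sqrt n)+O(\sqrt n/m^2)+o_P(1).
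\]
The first two error terms are of smaller order than the two terms of $B_n$, whose product is $\lambda_{m,n}/4\to\infty$. So if either $B_n$ or the left-hand side is bounded, the ratio of those two terms tends to one, that is, $4m^2\lambda_{m,n}\sim n$. Since $\lambda_{m,n}\to\infty$ and $\lambda_{m,n}=O(\log n)$, the error terms then vanish.
\end{proof}

The condition in (a) is $m\log\log n=o(n)$ for the normal law, and $m\log n=o(n)$ when $\gamma>0$. The often quoted statement that $m\to\infty$ and $m/n\to0$ suffice, which goes back to \cite{V76}, therefore needs an additional hypothesis. For normal data and $m=\lfloor n/\sqrt{\log\log n}\rfloor$, equations \eqref{eq:V} and \eqref{eq:lambdanormal} give $V_{m,n}\to+\infty$ in probability.

By (b), the rate $\sqrt n$ is reached only when the two biases cancel. For the normal law this forces $m\sim\sqrt{n/(8\log\log n)}$, and the nearest integer to this value gives $B_n\to0$. For Student's law with $\nu$ degrees of freedom it forces $m\sim\frac12\sqrt{\nu n/\log n}$. No deterministic sequence of windows serves both laws, and $m\approx\sqrt n$ serves neither. Part (c) gives the exact range of growing windows in which a digamma correction of the kind used in \cite{vE92,WG99} removes this difficulty.

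\section{Main proofs}

Throughout, $m=m_n$ is an arbitrary sequence of windows. Passing to subsequences, we may assume that $m$ is constant or tends to infinity, and that $m/n$ converges. The letter $C$ denotes constants independent of $m$ and $n$. We drop the subscripts from $b^\pm_{m,n}$, $s_{m,n}$ and $\lambda^\pm_{m,n}$.

To treat the null hypothesis and the alternatives together, we let the sample come from a density $f_n$ with quantile function $Q_n$. We assume that $\ell_n=\log Q_n'$ satisfies
\begin{equation}\label{eq:close}
\omega|\ell_n'|+\omega^2|\ell_n''|\le C,\qquad \sup_{(0,1)}|\ell_n-\ell|\to0 .
\end{equation}
The quantities $a_\pm$, $D_j^\pm$ and $b^\pm$ always refer to $f$.

\subsection{The statistic as a function of the uniform quantile process}

Write $X_{(j)}=Q_n(U_j)$, where $U=(U_1,\dots,U_n)$ is a vector of uniform order statistics. We realize it as
\[
U_j=\frac{E_1+\dots+E_j}{N\bar E},\qquad \bar E=\frac{E_1+\dots+E_N}N,
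\]
with i.i.d. standard exponential variables $E_j$. From now on $\xi_n^-$ and $\xi_n^+$ are computed from $NU_1=E_1/\bar E$ and $N(1-U_n)=E_N/\bar E$. This agrees with Section 2 when $f_n=f$. Put $\mathbf u=(u_1,\dots,u_n)$ and $r_j=\min(j,N-j)$, so that $\omega(u_j)=r_j/N$.

For $a,b\in(0,1)$ and $v\in(0,1)^n$, define
\begin{equation}\label{eq:L}
L(a,b)=\log\int_0^1Q_n'(a+t(b-a))\,dt,\qquad
R(v)=\sum_{j=1}^n\ell_n(v_j)-\sum_{i=1}^nL(v_{i^-},v_{i^+}).
\end{equation}
The function $L$ is symmetric, and $e^{L(a,b)}=\{Q_n(b)-Q_n(a)\}/(b-a)$ for $a\ne b$. Hence
\begin{equation}\label{eq:tR}
t_{m,n}(f_n)=R(\mathbf u)-\sum_{i=1}^n\log\Big\{\frac n{2m}(u_{i^+}-u_{i^-})\Big\},
\end{equation}
and
\begin{equation}\label{eq:decomp}
T^0_{m,n}=t_{m,n}(f_n)+R(U)-R(\mathbf u)+W,\qquad
W=-\sum_{i=1}^n\log\frac{U_{i^+}-U_{i^-}}{u_{i^+}-u_{i^-}}.
\end{equation}
Splitting off the uniform spacings in this way goes back to \cite{V76}. We first show that the inner coordinates of $U$ have little effect on $R$.

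\begin{lemma}\label{lem:inner}
Let $\widetilde U=(U_1,u_2,\dots,u_{n-1},U_n)$. Then $R(U)-R(\widetilde U)=O_P(\sqrt m)$.
\end{lemma}

\begin{proof}
For $2\le j\le n-1$, the coordinate $v_j$ enters at most two of the terms $L(v_{i^-},v_{i^+})$, namely those with $i=j\pm m$. By Lemma~\ref{lem:L}(a),
\begin{equation}\label{eq:grad1}
|\partial_jR(v)|\le C/\omega(v_j).
\end{equation}
If $r_j>2m+1$, both terms are present, $2\le j\pm2m\le n-1$, and
\[
\partial_jR(v)=\ell_n'(v_j)-\partial_1L(v_j,v_{j-2m})-\partial_1L(v_j,v_{j+2m}).
\]
By Lemma~\ref{lem:L}(b) the leading parts cancel, which leaves
\begin{equation}\label{eq:grad2}
|\partial_jR(v)|\le C\,\frac{|v_{j+2m}-v_j|+|v_j-v_{j-2m}|}{\omega(v_j)^2}.
\end{equation}

Daniels' identity (see \cite[Chapter 9]{SW86}) states that $\bbP(U_j\ge j/(Kn)\text{ for all }j)=1-1/K$ for $K\ge1$. Applying it at both ends, we see that the event
\[
\Omega_K=\{\omega(U_j)\ge\omega(u_j)/K\text{ for all }j\}
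\]
has probability at least $1-2/K$. On $\Omega_K$, the concavity of $\omega$ gives $\omega(v_j)\ge r_j/(KN)$ at every point $v$ of the segment from $\widetilde U$ to $U$. On this segment the numerator in \eqref{eq:grad2} is at most $\Delta_j=U_{j+2m}-U_{j-2m}+4m/N$. Integrating the gradient along the segment, we obtain on $\Omega_K$
\[
|R(U)-R(\widetilde U)|\le CK\sum_{r_j\le2m+1}\frac{N|U_j-u_j|}{r_j}
+CK^2\sum_{r_j>2m+1}\frac{N^2|U_j-u_j|\,\Delta_j}{r_j^2}.
\]
The moments of the beta distribution give $\|U_j-u_j\|_2\le\sqrt{r_j}/N$ and $\|\Delta_j\|_2\le9m/N$. By the Cauchy--Schwarz inequality, the right-hand side has expectation at most
\[
CK^2\Big(\sum_{r\le2m+1}r^{-1/2}+m\sum_{r>2m+1}r^{-3/2}\Big)\le CK^2\sqrt m .
\]
Since $K$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The contribution of the two extremes}

The two tails are handled in the same way, so we consider the lower one. In this subsection we write $D_j=D_j^-$ and $\beta=\gamma_-$.

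\begin{proof}[Proof of Proposition~\ref{prop:b}]
The sequence
\begin{equation}\label{eq:D}
D_j=\int_1^j\frac{a_-(tu_1)}{a_-(u_1)}\,\frac{dt}t
\end{equation}
is increasing, and $D_2\ge2^{-C_0}$ by \eqref{eq:smooth}. Hence $b^-\le Cm$.

Now let $m\to\infty$. The convergence in \eqref{eq:tail} is locally uniform. Since $a_-$ is positive and continuous, Potter's bounds \cite[Theorem 1.5.6]{BGT87} give, for every $\varepsilon>0$ and $\rho<1$, a constant $C$ such that
\begin{equation}\label{eq:potter}
C^{-1}t^{-\beta-\varepsilon}\le\frac{a_-(tu)}{a_-(u)}\le Ct^{-\beta+\varepsilon},\qquad t\ge1,\quad 0<tu\le\rho.
\end{equation}
These bounds apply in \eqref{eq:D} for all $j\le2\rho m$, because then $u_j\le\rho$.

Suppose that $\beta\le0$. Local uniform convergence gives $D_{m+1}\to\infty$, and \eqref{eq:potter} gives $D_j=m^{-\beta+o(1)}$ uniformly for $m<j\le3m/2$. The claim follows from
\[
\lfloor m/2\rfloor/D_{\lfloor3m/2\rfloor}\le b^-\le m/D_{m+1}.
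\]

Suppose that $\beta>0$. By dominated convergence, $D_j\to1/\beta$ uniformly for $m<j\le2\rho m$. The terms $1/D_j$ are bounded, and $\rho$ may be taken arbitrarily close to $1$. Therefore
\begin{equation}\label{eq:Dpos}
D_{m+1}\to1/\beta,\qquad\sum_{j=m+1}^{2m}|1/D_j-\beta|=o(m),
\end{equation}
and in particular $b^-\sim\beta m$.
\end{proof}

\begin{lemma}\label{lem:ext}
We have $R(\widetilde U)-R(\mathbf u)=-b^-\xi_n^--b^+\xi_n^++o_P(b^-+b^+)+O_P(1)$.
\end{lemma}

\begin{proof}
We may work on the event that $x=NU_1$ and $N(1-U_n)$ lie in $[1/K,K]$, for a fixed large $K$. By \eqref{eq:close} and Lemma~\ref{lem:L}(a), moving $v_1$ from $u_1$ to $U_1$, or $v_n$ from $u_n$ to $U_n$, changes any single term of $R$ by $O(1)$. This settles the case of constant $m$. It also disposes of $\ell_n(v_1)$, $\ell_n(v_n)$ and the terms with $i=m+1$ or $i=n-m$.

Let $m\to\infty$. The remaining terms that contain $v_1$ are $-L(v_1,u_j)$ for $m<j\le2m$. Put
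\[
\eta=\frac{Q_n(u_1)-Q_n(U_1)}{a_-(u_1)},\qquad \widetilde D_j=\frac{Q_n(u_j)-Q_n(u_1)}{a_-(u_1)}.
\]
By \eqref{eq:close} and \eqref{eq:tail}, $\widetilde D_j/D_j\to1$ uniformly in $j$, and $\eta=g_\beta(x)+o(1)$ uniformly in $x$. For $m>K$,
\[
\sum_{j=m+1}^{2m}\{L(U_1,u_j)-L(u_1,u_j)\}=\sum_{j=m+1}^{2m}\log\Big(1+\frac\eta{\widetilde D_j}\Big)-\sum_{j=m+1}^{2m}\log\frac{j-x}{j-1}.
\]
The last sum is $O(1)$.

If $\beta\le0$, then $\min_j\widetilde D_j\to\infty$, so the first sum on the right equals $b^-\{g_\beta(x)+o(1)\}$.

If $\beta>0$, then $1+\beta\eta=x^{-\beta}+o(1)$ is bounded away from zero. The function $y\mapsto\log(1+\eta y)$ therefore has a bounded Lipschitz constant on $[0,\beta+o(1)]$. By \eqref{eq:Dpos}, the first sum equals $m\log(1+\beta\eta)+o(m)=b^-\{-\log x+o(1)\}$.

In both cases we obtain $b^-\{\xi_n^-+o(1)\}$, as required.
\end{proof}

\subsection{The logarithms of the uniform spacings}

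The next lemma is of the type proved in \cite{C76,DM81,H86}, and it uses the same device of wrapping the spacings around a circle. We give the argument because we need a remainder bound for all windows, together with independence from the extremes.

\begin{lemma}\label{lem:W}
We have $W=n\mu_m+M+O_P(\sqrt m)$, where $M$ is centred, independent of $(E_1,E_N)$, and $\Var M\le Cn/m$. If $m=o(n)$, then $M/(\sigma_m\sqrt n)\tod Z$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=y-1-\log y$, so that $0\le\varphi(y)\le(y-1)^2/y$. If $A$ is the mean of $r$ independent standard exponential variables, then
\begin{equation}\label{eq:gamma}
\bbE\varphi(A)=\log r-\psi(r),\qquad\|\varphi(A)\|_4\le C/r,\qquad\bbE|\log A|\le C/\sqrt r.
\end{equation}
Indeed, $\|\varphi(A)\|_4\le\|A-1\|_{16}^2\|1/A\|_8$ for $r\ge9$, the moments are finite for smaller $r$, and $|\log y|\le|y-1|+\varphi(y)$.

Put $k=2m$ and $A_j=(E_{j+1}+\dots+E_{j+k})/k$, with indices taken modulo $N$. Since $\sum_{j=1}^NA_j=N\bar E$,
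\[
W^\circ:=-\sum_{j=1}^N\log(A_j/\bar E)=\sum_{j=1}^N\varphi(A_j)-N\varphi(\bar E).
\]
The terms $m<i\le n-m$ of $W$ coincide with the terms $1\le j\le n-k$ of $W^\circ$. Each of the $4m+1$ other terms of the two sums has the form $-\log(A/\bar E)$, where $A$ is a mean of at least $m$ of the $E_j$. By \eqref{eq:gamma}, $W-W^\circ=O_P(\sqrt m)$.

Again by \eqref{eq:gamma}, $N\varphi(\bar E)$ and $\sum_{j>n-k}\varphi(A_j)$ have bounded expectations. As $k\mu_m=O(1)$, the expansion holds with
\[
M=\sum_{j=1}^{n-k}\{\varphi(A_j)-\mu_m\}.
\]
This sum depends only on $E_2,\dots,E_n$. Terms at distance at least $k$ are independent, so $\Var M\le Cn/k$.

The sum over all lags of the covariances of the moving sequence $\varphi(A_j)$ is the asymptotic variance, per observation, of the sum of logarithms of uniform $k$-spacings. Cressie \cite{C76} showed that it equals $(2k^2-2k+1)\psi'(k)-2k+1=\sigma_m^2$. Each covariance is $O(k^{-2})$, so for $k=o(n)$
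\[
\Var M=(n-k)\sigma_m^2+O(1)\sim n\sigma_m^2\asymp n/k.
\]
Group the terms of $M$ into consecutive blocks of length $k$. The block sums form a centred $1$-dependent triangular array with bounded fourth moments. The row length tends to infinity, and the variance of the row sum is of the same order as the row length. Such row sums are asymptotically normal by the theorem of Berk \cite{B73}.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:null}, \ref{th:power} and~\ref{th:est}}

Equation \eqref{eq:decomp} and Lemmas~\ref{lem:inner}--\ref{lem:W} give
\begin{equation}\label{eq:main}
T^0_{m,n}-n\mu_m-t_{m,n}(f_n)=M-b^-\xi_n^--b^+\xi_n^++o_P(b^-+b^+)+O_P(\sqrt m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:null}]
We have $\sqrt m=o(s)$. For constant $m$ this holds because $s\ge\sigma_m\sqrt n$. For $m\to\infty$ it follows from Proposition~\ref{prop:b} and $\gamma>-1/2$. In particular $s\to\infty$.

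Pass to a subsequence along which $(\sigma_m\sqrt n,b^-,b^+)/s$ converges to a limit $(w_0,w_-,w_+)$. The coordinates of this limit sum to one. The variables $M,E_1,E_N$ are independent, and $\bar E\to1$ in probability. If $m=o(n)$, then $M$ is asymptotically normal by Lemma~\ref{lem:W}. Otherwise $M=O_P(1)$ and $w_0=0$. In both cases \eqref{eq:main} yields
\begin{equation}\label{eq:limit}
\frac{T^0_{m,n}-n\mu_m-t_{m,n}(f_n)}{s}\tod Y:=w_0Z-w_-\xi^--w_+\xi^+ .
\end{equation}
Clearly $Y_{m,n}/s\tod Y$ as well.

Take $f_n=f$. By \eqref{eq:wilks}, $T_{m,n}-T^0_{m,n}=O_P(1)=o_P(s)$. Since $Y$ has a continuous distribution function, the Kolmogorov distance between $T_{m,n}-c_{m,n}$ and $Y_{m,n}$ tends to zero along the subsequence. The sequence of windows was arbitrary, so the convergence is uniform in $m$. Finally, \eqref{eq:extremes} follows from \eqref{eq:main}, because $M=O_P(\sigma_m\sqrt n)$.
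\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:power}]
We first check \eqref{eq:close}. Let $J$ be the inverse of $u\mapsto u+\delta_n\int_0^uh$. Then $Q_n=Q\circ J$ and
\[
\ell_n=\{\ell-\log(1+\delta_nh)\}\circ J .
\]
The conditions on $h$ in \eqref{eq:alt} give, for large $n$,
\[
|J(u)-u|\le C\delta_n\omega(u),\qquad|J'(u)-1|\le C\delta_n,\qquad|J''(u)|\le C\delta_n/\omega(u).
\]
By the chain rule and \eqref{eq:smooth}, $\ell_n$ satisfies the first bound in \eqref{eq:close}, and $d_n=\ell_n-\ell$ satisfies
\[
|d_n|\le C\delta_n,\qquad|d_n'|\le C\delta_n/\omega .
\]
Thus \eqref{eq:limit} holds under $f_n$.

Next we compare the centrings. We have $Q_n'=Q'e^{d_n}$. By the mean value theorem for integrals, there are points $z_i\in[u_{i^-},u_{i^+}]$ such that
\[
t_{m,n}(f_n)-t_{m,n}(f)=\sum_{i=1}^n\{d_n(u_i)-d_n(z_i)\}.
\]
The $i$-th term is $O(\delta_n)$ if $r_i\le2m$, and $O(\delta_nm/r_i)$ otherwise. The sum is therefore $O(\delta_nm\log n)$. Since $\gamma\ge0$, Proposition~\ref{prop:b} gives $m/s\le n^{o(1)}$. As $\delta_n=O(n^{-\varepsilon})$, the sum is $o(s)$.

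It remains to evaluate
\[
T_{m,n}-T^0_{m,n}=\sum_{i=1}^n\log(f_n/f)(X_i)-\sum_{i=1}^n\log(f_{\widehat\theta_n}/f)(X_i).
\]
Under $f_n$, the first sum has mean $\frac12n\delta_n^2\|h\|_2^2+O(n\delta_n^3)$ and variance $O(n\delta_n^2)$.

For the second sum, normalize $\zeta$ to have mean zero and identity covariance under $f$. Then $f_\theta=f\exp\{\theta\cdot\zeta-\Lambda(\theta)\}$, with $\Lambda(\theta)=|\theta|^2/2+O(|\theta|^3)$. Under $f_n$, the sample mean of $\zeta$ is
\[
\bar\zeta=\delta_n\int_0^1(\zeta\circ Q)\,h+O_P(n^{-1/2}).
\]
The second sum equals $n\sup_\theta\{\theta\cdot\bar\zeta-\Lambda(\theta)\}=\frac12n|\bar\zeta|^2\{1+o_P(1)\}$. Moreover $|\int(\zeta\circ Q)h|^2=\|h\|_2^2-\|h^\perp\|_2^2$. Since $s\to\infty$, we have $1+\sqrt n\,\delta_n=o(s+n\delta_n^2)$. Therefore
\[
T_{m,n}-T^0_{m,n}=\tfrac12n\delta_n^2\|h^\perp\|_2^2+o_P(s+n\delta_n^2).
\]

Pass to a further subsequence along which $\frac12n\delta_n^2\|h^\perp\|_2^2/s\to d\in[0,\infty]$. We have shown that $(T_{m,n}-c_{m,n})/s$ converges in law to $Y+d$ under $f_n$. By Theorem~\ref{th:null}, it converges to $Y$ under $f$.

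By Proposition~\ref{prop:b}, a tail with negative index has weight zero in $Y$. So $Y$ is a nontrivial combination of independent normal and Gumbel variables, and its distribution function is continuous and strictly increasing on $\bbR$. The normalized critical value and $y_{m,n}/s$ therefore both converge to the $(1-\alpha)$-quantile $y$ of $Y$. Both probabilities in the theorem converge to $\bbP(Y+d>y)$. This equals $\alpha$ exactly when $d=0$, and $1$ exactly when $d=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:est}]
Take $f_n=f$, and $n$ so large that $u_{3m}\le1/2$. The sum in \eqref{eq:tR} has $n-2m$ terms equal to $\log(n/N)$ and $2m$ bounded terms. Hence
\[
t_{m,n}(f)=\sum_{i=1}^n\rho_i+O(m),\qquad\rho_i=\ell(u_i)-L(u_{i^-},u_{i^+}).
\]

If $r_i>2m$, Lemma~\ref{lem:L}(c) gives $|\rho_i|\le Cm^2/r_i^2$. These terms sum to $O(m)$.

If $m<i\le2m$, then $|\rho_i|$ is at most the oscillation of $\ell$ on $[u_{i-m},u_{3m}]$, hence at most $C_0\log\{3m/(i-m)\}$. These terms also sum to $O(m)$.

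If $i\le m$, then
\[
\rho_i=\ell(u_i)+\log(u_{i+m}-u_1)-\log\{Q(u_{i+m})-Q(u_1)\}.
\]
By \eqref{eq:smooth}, the first two terms add up to $\log a_-(u_{m+1})+O(1+\log(m/i))$. Also by \eqref{eq:smooth}, $Q'$ varies by a bounded factor on $[u_{m+1}/2,u_{2m}]$. Since $u_1\le u_{m+1}/2$, it follows that $Q(u_{i+m})-Q(u_1)\asymp Q(u_{m+1})-Q(u_1)$. Thus $\rho_i=-\lambda^-+O(1+\log(m/i))$, and these terms sum to $-m\lambda^-+O(m)$.

The upper end is symmetric, which proves \eqref{eq:t}. By Proposition~\ref{prop:b} and Lemma~\ref{lem:W}, the right-hand side of \eqref{eq:main} is $O_P(\sqrt{n/m}+m)$. Equation \eqref{eq:V} now follows from the identity $V_{m,n}-H(f)=I_n-T^0_{m,n}/n$.
\end{proof}

\appendix

\section{Formulas for the normalizing constants}\label{app:A}

\paragraph{The constants $\mu_m$ and $\sigma_m$.}
The classical expansions of the digamma and trigamma functions are
\[
\log k-\psi(k)=\frac1{2k}+O(k^{-2}),\qquad
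\psi'(k)=\frac1k+\frac1{2k^2}+\frac1{6k^3}-\frac{\vartheta_k}{30k^5},\quad0<\vartheta_k<1.
\]
With $k=2m$, substitution in \eqref{eq:musigma} gives
\[
\sigma_m^2=\frac1{3k}+\frac1{6k^2}+\frac1{6k^3}-\vartheta_k\frac{2k^2-2k+1}{30k^5}.
\]
This is at least $1/(3k)$ and is equivalent to it.

\paragraph{The constants $\lambda^\pm_{m,n}$.}
A change of variable gives
\begin{equation}\label{eq:lambdaint}
\exp\lambda^\pm_{m,n}=\int_1^{m+1}\frac{a_\pm(u_{m+1}/t)}{a_\pm(u_{m+1})}\,\frac{dt}t .
\end{equation}
Let $m\to\infty$ and $m=o(n)$. The ratio in the integrand converges locally uniformly to $t^{\gamma_\pm}$, and by \eqref{eq:potter} it lies between $C^{-1}t^{\gamma_\pm-\varepsilon}$ and $Ct^{\gamma_\pm+\varepsilon}$. So $\lambda^\pm_{m,n}$ is bounded if $\gamma_\pm<0$. It tends to infinity and is $o(\log m)$ if $\gamma_\pm=0$. It is equivalent to $\gamma_\pm\log m$ if $\gamma_\pm>0$. This proves \eqref{eq:lambda}.

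\paragraph{The normal law.}
With $x=Q(u)$, we have $\ell'(u)=x/f(x)$ and $\ell''(u)=(1+x^2)/f(x)^2$. Mills' ratio gives $\omega(u)\asymp f(x)/(1+|x|)$ and $a_\pm(u)\sim\{2\log(1/u)\}^{-1/2}$ as $u\downarrow0$. So \eqref{eq:smooth} and \eqref{eq:tail} hold with $\gamma_\pm=0$.

If $m\to\infty$ and $m=o(n)$, then \eqref{eq:D} gives, uniformly for $m<j\le2m$,
\[
D_j^\pm\sim\int_0^{\log j}\sqrt{\frac{\log N}{\log N-y}}\,dy=\frac{2\log j}{1+\sqrt{1-\log j/\log N}},
\]
and \eqref{eq:bnormal} follows. If $m/n$ is bounded away from zero and $\rho<1$, then $Q(u_j)$ is bounded for $m<j\le2\rho m$, so $D_j^\pm\sim2\log n$ in that range. By monotonicity $b_{m,n}\sim m/(2\log n)$, which is again \eqref{eq:bnormal}.

In the same way, for $m\to\infty$ and $m=o(n)$, equation \eqref{eq:lambdaint} gives
\[
\exp\lambda^\pm_{m,n}\sim\frac{2\log m}{1+\sqrt{\log n/\log(n/m)}}.
\]
For $m\le n^{2/3}$ this is of order $\log m$. For $m>n^{2/3}$ it lies between constant multiples of $\sqrt{\log n}$ and $\log n$. This proves \eqref{eq:lambdanormal}.

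\paragraph{The exponential law.}
Here $\ell(u)=-\log(1-u)$, so $\gamma_-=-1$, $\gamma_+=0$ and $D_j^+=\log j$. Hence $b^+_{m,n}\sim m/\log m$.

\section{Bounds for the divided differences of the quantile function}\label{app:B}

\begin{lemma}\label{lem:L}
Let $\ell=\log Q'$ satisfy \eqref{eq:smooth}, and define $L$ from $Q$ as in \eqref{eq:L}. There is a constant $C$, depending only on $C_0$, such that for all $a,b\in(0,1)$:
\begin{enumerate}
\item[(a)] $|\partial_1L(a,b)|\le C/\omega(a)$;
\item[(b)] $|\partial_1L(a,b)-\frac12\ell'(a)|\le C|b-a|/\omega(a)^2$;
\item[(c)] $|L(a,b)-\ell(z)|\le C(b-a)^2/\omega(z)^2$, if $z=(a+b)/2$ and $|b-a|\le\omega(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_t=a+t(b-a)$. Suppose first that $|b-a|\le\omega(a)/2$. Then $\omega(z_t)\ge\omega(a)/2$ for $0\le t\le1$, so
\begin{equation}\label{eq:local}
|\ell(z_t)-\ell(a)|\le\frac{2C_0|b-a|}{\omega(a)}\le C_0,\qquad
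|\ell'(z_t)-\ell'(a)|\le\frac{4C_0|b-a|}{\omega(a)^2}.
\end{equation}
Inserting these bounds in
\[
\partial_1L(a,b)=\frac{\int_0^1(1-t)\,\ell'(z_t)\,e^{\ell(z_t)-\ell(a)}\,dt}{\int_0^1e^{\ell(z_t)-\ell(a)}\,dt}
\]
gives (b), and (a) follows.

Suppose now that $|b-a|>\omega(a)/2$. Apply \eqref{eq:local} to the part of the interval between $a$ and $b$ that lies within $\omega(a)/2$ of $a$. This gives $|Q(b)-Q(a)|\ge e^{-C_0}Q'(a)\,\omega(a)/2$. The formula
\[
\partial_1L(a,b)=\frac1{b-a}-\frac{Q'(a)}{Q(b)-Q(a)}
\]
then yields (a). Part (b) follows because $1/\omega(a)\le2|b-a|/\omega(a)^2$ in this case.

In (c), $\omega\ge\omega(z)/2$ between $a$ and $b$. On that interval $Q'/Q'(z)$ lies in $[e^{-C_0},e^{C_0}]$, and
\[
|Q'''|=|\ell''+(\ell')^2|\,Q'\le CQ'(z)/\omega(z)^2.
\]
Expand $Q'$ about $z$. The linear term integrates to zero, so $e^{L(a,b)-\ell(z)}=1+O\big((b-a)^2/\omega(z)^2\big)$. The left-hand side is at least $e^{-C_0}$, and taking logarithms gives (c).
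\end{proof}

\end{document}
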